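\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{definitions}[theorem]{Definitions}
\theoremstyle{remark}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\DeclareMathOperator{\Int}{Int}

\title[Integration via normalized primitives]{Stability under integration
of real constructible functions via primitives without constant term}
\author{Claude}
\date{Autonomous unpublished manuscript}

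\begin{document}

\begin{abstract}
We give a short proof of the theorem of Cluckers and Miller that
parameterized integrals of real constructible functions are
constructible. Starting from the subanalytic preparation theorem in one
variable, we find primitives by solving a single linear differential
equation. These primitives have no constant term, so the improper
endpoints of a convergent integral contribute nothing. The same
primitives also give the accompanying theorem on integrability in
families.
\end{abstract}

\maketitle

\section{Introduction}

The globally subanalytic functions are closed under every operation that
can be described by a first-order formula. They are not closed under
integration, since $\log x=\int_1^x dt/t$ is not one of them. Cluckers
and Miller \cite{CM11} showed that the logarithm is the only obstruction:
the algebra generated by the globally subanalytic functions and their
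logarithms is stable under parameterized integration.

Their proof has to overcome two difficulties. The preparation theorem may
write an integrable function as a sum of terms that are not integrable.
Moreover, each term mixes positive and negative powers of the variable of
integration inside an analytic function, so that it has no evident
primitive. In this paper we deal with both difficulties by one elementary
construction.

\subsection{The Main Results}

Throughout, {\bf subanalytic} means globally subanalytic, that is,
definable in the expansion $\RR_{\mathrm{an}}$ of the real field by the
restricted analytic functions.

\begin{definition}
Let $X$ be a subanalytic set. A function on $X$ is {\bf constructible} if
it is a finite sum of finite products of subanalytic functions
$X\to\RR$ and of logarithms of subanalytic functions $X\to(0,+\infty)$.
These functions form an $\RR$-algebra $\C(X)$.
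\end{definition}

\begin{definition}
The {\bf locus of integrability} of $f\in\C(X\times\RR^m)$ is the set
$\Int(f,X)$ of all $x\in X$ such that $f(x,\cdot)$ is Lebesgue integrable
on $\RR^m$.
\end{definition}

We prove the stability theorem in the stronger form that Cluckers and
Miller gave it in \cite{CM12}.

\begin{theorem}[Stability under integration]\label{thm:main}
For every subanalytic set $X$ and every $f\in\C(X\times\RR^m)$ there
exists $g\in\C(X)$ such that
\[
g(x)=\int_{\RR^m}f(x,y)\,dy\qquad\text{for all }x\in\Int(f,X).
\]
\end{theorem}

The main theorem of \cite{CM11}, Theorem 1.3 there, says that $I_X(f)$
is constructible, where $I_X(f)$ is the parameterized integral if
$\Int(f,X)=X$ and is the zero function otherwise. It is thus the case
$\Int(f,X)=X$ of Theorem \ref{thm:main}.

In \cite{CM11} the proof of stability depends on a second theorem,
Theorem $1.4'$ there. We do not need that theorem, but it follows quickly
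from our construction.

\begin{theorem}[Integrability in families]\label{thm:family}
Let $X$ and $Y$ be subanalytic sets and $f\in\C(X\times Y\times\RR)$. If
the fiber of $\Int(f,X\times Y)$ over each $x\in X$ is dense in $Y$, then
$\Int(f,X\times Y)$ has a subanalytic subset with the same property.
\end{theorem}

\subsection{Some context}

The idea of integrating subanalytic functions by first preparing them is
due to Lion and Rolin \cite{LR98}. Comte, Lion and Rolin \cite{CLR}
proved that parameterized integrals of subanalytic functions are
constructible. To allow logarithms in the integrand, Cluckers and Miller
\cite{CM11} work in two stages. They first rewrite an integrable
constructible function as a sum of integrable prepared terms, using
preparation in all the variables and an asymptotic analysis along
``slivers'' \cite[Sections 3--6]{CM11}. They then integrate each term by
the procedure of Lion and Rolin, which involves a normal form for units,
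several changes of variables, and a splitting lemma
\cite[Section 8]{CM11}.

The closest earlier work, and the shortest earlier route that we know, is
\cite{CM12}. It shortens the first stage considerably, by preparing in
one variable only and separating off finitely many nonintegrable
monomials with constructible coefficients. The integrable terms that
remain must still be integrated. We take from \cite{CM12} the formulation
of Theorem \ref{thm:main}, which makes the induction on $m$ immediate.
Decompositions into integrable terms are developed further in
\cite{CM13}, whose introduction surveys their role. Cluckers, Comte,
Rolin and Servi \cite{CCRS} extend Theorem \ref{thm:main} to complex
powers of subanalytic functions; they too integrate prepared terms and
determine which sums of them are integrable.

\subsection{Our Method}

After preparation, the integrand is a sum of terms
$g(x)\,t^{r-1}U(\varphi(x,t),\log t)$. Here $U(z,L)$ is analytic in $z$
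and polynomial in $L$, and $\varphi$ has components $c_i(x)t^{\rho_i}$.
We look for a primitive of the same shape,
$g(x)\,t^{r}V(\varphi(x,t),\log t)$. This leads to the equation
\[
rV+\sum_i\rho_iz_i\frac{\partial V}{\partial z_i}
+\frac{\partial V}{\partial L}=U,
\]
in which the parameter $x$ does not appear. Lemma \ref{lem:equation}
solves it explicitly near every point. This replaces the second stage
described above: there is no normal form for units, no splitting lemma,
and no change of variables other than $y=\theta(x)\pm t$.

The first stage is then omitted altogether. The primitives that we obtain
have no constant term at $t=0$ or at $t=+\infty$, and this property
passes to sums whether or not the summands are integrable. If a function
without constant term has a finite limit, that limit is zero. So a
convergent integral is computed by evaluating the primitive at the
endpoints that lie in $(0,+\infty)$ and ignoring the others. For example,
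the terms of $\frac1t-\frac1{t(1+t)}$ are not integrable at $0$, but
their primitives $\log t$ and $\log t-\log(1+t)$ have no constant term,
and the difference of these primitives tends to $0$.

The individual devices are classical. Discarding divergent terms is
Hadamard's finite part. Lemma \ref{lem:equation} combines the solution of
the homological equation in the theory of normal forms
\cite[Chapter 5]{Arnold} with the method of characteristics. Brasselet
and Teissier \cite[Proposition 6.2]{BT} solve an equation of similar
shape, with equal weights, in their work on primitives of subanalytic
forms. Lemma \ref{lem:limit} is the usual argument with a dominant term;
compare \cite[Theorem 8]{Kaiser}. Our contribution is to combine these
devices so that they give the whole theorem.

From subanalytic geometry we use only cell decomposition and the
preparation theorem of Lion and Rolin, on which the proofs mentioned
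above also rely. We assume no result on integrals of subanalytic
functions. The proof of Theorem \ref{thm:main} ends in Section
\ref{s:main}, and Section \ref{s:family} proves Theorem
\ref{thm:family}.

\section{Preparation of subanalytic and constructible functions}
\label{s:prep}

This section fixes notation, states the results that we quote, and
applies them to a constructible function. Let $X$ be a subanalytic set.

\begin{notation}
For $A\subset X\times\RR$, write $\Pi(A)$ for its projection to $X$ and
$A_x$ for its fiber over $x$. For a compact set $K\subset\RR^N$, let
$\OO(K)$ be the ring of germs along $K$ of real analytic functions of
$z=(z_1,\ldots,z_N)$, and let $\OO(K)[L]$ be the polynomial ring over it
in one variable $L$. We write $\OO(w)$ when $K=\{w\}$. For
$\alpha\in\NN^N$ and $\rho\in\QQ^N$, put
$z^\alpha=\prod_i z_i^{\alpha_i}$ and
$\rho\cdot\alpha=\sum_i\rho_i\alpha_i$.
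\end{notation}

Rational powers are subanalytic on $(0,+\infty)$, and the elements of
$\OO(\Delta)$ are subanalytic on $\Delta$ when $\Delta$ is a compact
cube. A constructible function remains constructible when a subanalytic
map is substituted into it. It also remains constructible when extended
by zero to a larger subanalytic set: extend its subanalytic factors by
$0$ and the arguments of its logarithms by $1$.

\begin{definitions}
By a {\bf graph} we mean the graph of a subanalytic function $B\to\RR$,
where $B\subset X$ is subanalytic. A {\bf band} over $B$ is a set
\begin{equation}\label{eq:band}
E=\{(x,t): x\in B,\ a(x)<t<b(x)\},
\end{equation}
where $0\leq a<b$ on $B$, the function $a$ is subanalytic, and $b$ is
subanalytic or identically $+\infty$. Adding the endpoints that lie in
$(0,+\infty)$ gives the set
\[
E^*=\{(x,t)\in B\times(0,+\infty): a(x)\leq t\leq b(x)\}.
\]
A {\bf monomial map} on a subanalytic set $A\subset X\times(0,+\infty)$
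is a bounded map $\varphi:A\to\RR^N$ of the form
\begin{equation}\label{eq:phi}
\varphi(x,t)=\bigl(c_1(x)t^{\rho_1},\ldots,c_N(x)t^{\rho_N}\bigr),
\end{equation}
with $\rho\in\QQ^N$ and $c=(c_1,\ldots,c_N)$ subanalytic on $\Pi(A)$.
\end{definitions}

The structure $\RR_{\mathrm{an}}$ is o-minimal \cite{DvdD}, so cell
decomposition \cite[Chapter 3]{vdD} applies to it. In particular, if
$A\subset X\times(0,+\infty)$ is the union of finitely many given
subanalytic sets, then $A$ has a finite partition into graphs and bands,
each contained in one of the given sets.

\begin{theorem}[Subanalytic preparation \cite{LR97}, \cite{Miller}]
\label{thm:prep}
Let $\F$ be a finite set of subanalytic functions $X\times\RR\to\RR$.
Then $X\times\RR$ has a finite partition into graphs and sets of the form
\[
\{(x,\theta(x)+\varepsilon t):(x,t)\in A\},
\]
with $A\subset X\times(0,+\infty)$ and $\theta:\Pi(A)\to\RR$ subanalytic
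and $\varepsilon=\pm1$, such that the following holds for each set of the
second kind. There is a monomial map $\varphi$ on $A$ such that every
$h\in\F$ satisfies
\[
h(x,\theta(x)+\varepsilon t)=\kappa_h(x)\,t^{q_h}\,W_h(\varphi(x,t))
\qquad\text{on }A,
\]
where $\kappa_h$ is subanalytic on $\Pi(A)$, $q_h\in\QQ$, and $W_h$ is
analytic and positive on a neighborhood of the compact set
$K=\overline{\varphi(A)}$.
\end{theorem}

The theorem is usually written with $|y-\theta(x)|$ in place of $t$, with
one monomial map for each $h$, and with units $W_h$ of either sign. To
obtain the form above, split each piece according to the sign of
$y-\theta(x)$, concatenate the monomial maps, and move the sign of $W_h$
into $\kappa_h$. A version of the theorem was proved earlier by
Parusi\'nski \cite{Par}.

Now let $f\in\C(X\times\RR)$, and apply Theorem \ref{thm:prep} to the
subanalytic functions that occur in an expression for $f$. If one of
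these functions $h$ is positive, then so is $\kappa_h$, and
\[
\log h(x,\theta(x)+\varepsilon t)
=\log\kappa_h(x)+q_h\log t+(\log W_h)(\varphi(x,t)),
\]
with $\log W_h\in\OO(K)$. Multiplying out, we find that
$f_A(x,t):=f(x,\theta(x)+\varepsilon t)$ is a finite sum
\begin{equation}\label{eq:prepared}
f_A(x,t)=\sum_k g_k(x)\,t^{r_k-1}\,U_k(\varphi(x,t),\log t)
\qquad\text{on }A,
\end{equation}
with $g_k\in\C(\Pi(A))$, $r_k\in\QQ$ and $U_k\in\OO(K)[L]$. We will not
prepare $f$ any further.

\section{A linear differential equation}\label{s:equation}

In this section we solve the equation that produces the primitives. Fix
$\rho\in\QQ^N$, and for $r\in\QQ$ put
\[
D_r=r+\sum_{i=1}^N\rho_iz_i\frac{\partial}{\partial z_i}
+\frac{\partial}{\partial L}.
\]
For $\varphi$ as in \eqref{eq:phi}, the chain rule gives
\begin{equation}\label{eq:chain}
\frac{\partial}{\partial t}\Bigl(t^r\,V(\varphi(x,t),\log t)\Bigr)
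=t^{r-1}\,(D_rV)(\varphi(x,t),\log t).
\end{equation}
Call a point $w\in\RR^N$ {\bf stationary} if $\rho_iw_i=0$ for all $i$.

\begin{lemma}\label{lem:equation}
Let $r\in\QQ$, $w\in\RR^N$ and $U\in\OO(w)[L]$. Then $D_rV=U$ for some
$V\in\OO(w)[L]$. If $w$ is stationary, then $V$ can be chosen so that its
Taylor expansion $V=\sum_\alpha(z-w)^\alpha Q_\alpha(L)$ satisfies
\begin{equation}\label{eq:normalization}
Q_\alpha(0)=0\qquad\text{whenever }r+\rho\cdot\alpha=0.
\end{equation}
\end{lemma}

\begin{proof}
Suppose first that $w$ is stationary. Then
$\rho_iz_i=\rho_i(z_i-w_i)$ for all $i$, so for every polynomial $Q(L)$,
\[
D_r\bigl((z-w)^\alpha Q\bigr)=(z-w)^\alpha(\lambda_\alpha Q+Q'),
\qquad\text{where }\lambda_\alpha=r+\rho\cdot\alpha.
\]
Write $U=\sum_\alpha(z-w)^\alpha P_\alpha(L)$, with all $P_\alpha$ of
degree at most $s$. The equation
$\lambda_\alpha Q_\alpha+Q_\alpha'=P_\alpha$ is solved by
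\[
Q_\alpha(L)=
\begin{cases}
\displaystyle\sum_{j=0}^s(-1)^j\lambda_\alpha^{-j-1}P_\alpha^{(j)}(L)
   &\text{if }\lambda_\alpha\neq0,\\[14pt]
\displaystyle\int_0^LP_\alpha(v)\,dv&\text{if }\lambda_\alpha=0.
\end{cases}
\]
These polynomials have degree at most $s+1$ and satisfy
\eqref{eq:normalization}. If $p$ is a common denominator of
$r,\rho_1,\ldots,\rho_N$, then $|\lambda_\alpha|\geq1/p$ whenever
$\lambda_\alpha\neq0$. Hence $\|Q_\alpha\|\leq M\|P_\alpha\|$ with $M$
independent of $\alpha$, where $\|\cdot\|$ is the sum of the absolute
values of the coefficients. The series
$V=\sum_\alpha(z-w)^\alpha Q_\alpha(L)$ therefore converges near $w$, and
$D_rV=U$.

Suppose now that $\rho_iw_i\neq0$ for some $i$. Put
\[
\sigma_u(z)=(e^{\rho_1u}z_1,\ldots,e^{\rho_Nu}z_N),\qquad
\tau(z)=\rho_i^{-1}\log(z_i/w_i).
\]
The function $\tau$ is analytic near $w$, with $\tau(w)=0$ and
$\tau(\sigma_u(z))=\tau(z)+u$. So for $z$ near $w$ the formula
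\[
V(z,L)=\int_{-\tau(z)}^0e^{rv}\,U(\sigma_v(z),L+v)\,dv
\]
defines a polynomial in $L$ whose coefficients are analytic in $z$. For
small $u$, a translation of the variable $v$ gives
\[
e^{ru}\,V(\sigma_u(z),L+u)
=\int_{-\tau(z)}^ue^{rv}\,U(\sigma_v(z),L+v)\,dv.
\]
Differentiating at $u=0$ yields $D_rV=U$.
\end{proof}

\section{Normalized primitives}\label{s:primitives}

We now use Lemma \ref{lem:equation} to construct primitives of
\eqref{eq:prepared} that have no constant term.

\begin{definition}
A function $F$ of one variable is {\bf normalized} if for all small
$t>0$ it is the sum of an absolutely convergent series
\begin{equation}\label{eq:expansion}
F(t)=\sum_{j=0}^s\ \sum_{\lambda\in\frac1p\ZZ,\ \lambda\geq\lambda_0}
\gamma_{\lambda,j}\,t^\lambda(\log t)^j
\qquad\text{with }\gamma_{0,0}=0,
\end{equation}
for some integers $s\geq0$ and $p\geq1$ and some real numbers $\lambda_0$
and $\gamma_{\lambda,j}$.
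\end{definition}

\begin{lemma}\label{lem:limit}
Let $F$ be normalized. Then $F'$ is integrable near $0$ if and only if
$\gamma_{\lambda,j}=0$ for all $\lambda\leq0$ and all $j$. In that case
$F(t)\to0$ as $t\to0$.
\end{lemma}

\begin{proof}
The coefficient of each $(\log t)^j$ in \eqref{eq:expansion} is a power
of $t$ times a convergent power series in $t^{1/p}$. If only exponents
$\lambda>0$ occur, then $F(t)\to0$, and
$F'(t)=O(t^{1/p-1}|\log t|^s)$ is integrable near $0$. Otherwise, take
the least $\lambda$ that occurs and then the largest $j$ with
$\gamma_{\lambda,j}\neq0$. As $t\to0$, the function $F(t)$ is asymptotic
to $\gamma_{\lambda,j}t^\lambda(\log t)^j$. Since $\lambda\leq0$ and
$(\lambda,j)\neq(0,0)$, we get $|F(t)|\to+\infty$, so $F'$ is not
integrable near $0$.
\end{proof}

\begin{proposition}\label{prop:primitive}
Let $f_A$ be as in \eqref{eq:prepared}. Then $A$ has a finite partition
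into graphs and bands such that for each band $E$, written as in
\eqref{eq:band}, there exists $F\in\C(E^*)$ with the following properties
for every $x\in B$.
\begin{enumerate}
\item The function $F(x,\cdot)$ is continuous on $E^*_x$ and has
derivative $f_A(x,\cdot)$ on $E_x$.
\item If $a(x)=0$, then $t\mapsto F(x,t)$ is normalized. If
$b(x)=+\infty$, then $t\mapsto F(x,1/t)$ is normalized.
\end{enumerate}
\end{proposition}

\begin{proof}
For each $w\in K$, let $V_k\in\OO(w)[L]$ be the solutions of
$D_{r_k}V_k=U_k$ given by Lemma \ref{lem:equation}. Choose a closed cube
$\Delta$ of positive size centered at $w$, so small that on a
neighborhood of $\Delta$ these equations hold and the Taylor series
$V_k=\sum_\alpha(z-w)^\alpha Q_{k,\alpha}(L)$ converge absolutely,
coefficient by coefficient in $L$. If $w$ is not stationary, require also
that some coordinate $z_i$ with $\rho_i\neq0$ has no zero on $\Delta$.

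Finitely many of these cubes cover the compact set $K$, and their
preimages under $\varphi$ are subanalytic. By cell decomposition, $A$ has
a finite partition into graphs and bands, each of which is mapped by
$\varphi$ into one cube. Fix a band $E$, together with its cube $\Delta$
and the corresponding $w$ and $V_k$. Formula \eqref{eq:phi} defines
$\varphi$ on $E^*$, and $\varphi(E^*)\subset\Delta$ by continuity in $t$.
Hence
\[
F(x,t)=\sum_kg_k(x)\,t^{r_k}\,V_k(\varphi(x,t),\log t)
\]
is a constructible function on $E^*$. It satisfies (i) by
\eqref{eq:chain}.

To prove (ii), fix $x\in B$ with $a(x)=0$. Since $\varphi(x,t)$ is
bounded as $t\to0$, we have $c_i(x)=0$ whenever $\rho_i<0$. So
$\varphi(x,t)$ tends to a point of $\Delta$ at which every coordinate
$z_i$ with $\rho_i\neq0$ vanishes. By the choice of $\Delta$, the point
$w$ is stationary. Thus for each $i$ either $\rho_i=0$ or $w_i=0$, and in
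both cases
\[
c_i(x)t^{\rho_i}-w_i=(c_i(x)-w_i)\,t^{\rho_i}.
\]
Substituting this into the Taylor series of the $V_k$ gives, for
$0<t<b(x)$,
\begin{equation}\label{eq:series}
F(x,t)=\sum_k\sum_\alpha g_k(x)\,(c(x)-w)^\alpha\,
t^{r_k+\rho\cdot\alpha}\,Q_{k,\alpha}(\log t).
\end{equation}
When $\rho_i<0$ we have $c_i(x)-w_i=0$, so every nonzero term has
$\rho\cdot\alpha\geq0$. The exponents of $t$ are therefore bounded below
by $\min_kr_k$, and they have a common denominator. By absolute
convergence we may collect terms to get a series as in
\eqref{eq:expansion}. Its constant term is zero by
\eqref{eq:normalization}.

If $b(x)=+\infty$, the same argument applies with $t$ replaced by $1/t$
and with the roles of $\rho_i<0$ and $\rho_i>0$ exchanged.
\end{proof}

\begin{remark}
Some later papers start from a sharper form of Theorem \ref{thm:prep}, in
which $K\subset[-1,1]^N$ and each $W_h$ is a single power series
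converging on a neighborhood of $[-1,1]^N$. With that input one can take
$w=0$ and $\Delta=[-1,1]^N$, and drop both the covering argument and the
second half of the proof of Lemma \ref{lem:equation}.
\end{remark}

\section{Proof of Theorem \ref{thm:main}}\label{s:main}

For $m=0$ there is nothing to prove. The case $m=1$ now follows from the
fundamental theorem of calculus, and the general case from Fubini's
theorem.

\begin{proof}[Proof of Theorem \ref{thm:main} for $m=1$]
Prepare $f$ as in Section \ref{s:prep}, and apply Proposition
\ref{prop:primitive} to each $f_A$. For each of the resulting bands $E$,
with its primitive $F$, define
\[
g_E(x)=F(x,b(x))-F(x,a(x))\qquad\text{for }x\in B,
\]
with the convention that $F(x,0)=F(x,+\infty)=0$, and put $g_E=0$ on
$X\setminus B$. Each of the two terms is obtained from $F\in\C(E^*)$ by a
subanalytic substitution and an extension by zero. So
$g=\sum_Eg_E$ belongs to $\C(X)$.

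Let $x\in\Int(f,X)$. Apart from finitely many points, $\RR$ is the
disjoint union of the intervals $\theta(x)+\varepsilon E_x$, where $E$
runs over the bands whose base contains $x$. For each such band,
$f_A(x,\cdot)$ is integrable on $E_x$. If $a(x)=0$, then
$F(x,t)\to0$ as $t\to0$, by Proposition \ref{prop:primitive} and Lemma
\ref{lem:limit}. If $b(x)=+\infty$, then $t\mapsto F(x,1/t)$ has an
integrable derivative near $0$, so likewise $F(x,t)\to0$ as
$t\to+\infty$. Our convention thus makes $F(x,\cdot)$ continuous on
$[a(x),b(x)]\subset[0,+\infty]$. Therefore
\[
\int_{E_x}f_A(x,t)\,dt=g_E(x),
\]
and summing over the bands gives $\int_\RR f(x,y)\,dy=g(x)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} for $m>1$]
Write $y=(y',y_m)$. The case $m=1$ gives $f_1\in\C(X\times\RR^{m-1})$
such that $f_1(x,y')=\int_\RR f(x,y',y_m)\,dy_m$ whenever $f(x,y',\cdot)$
is integrable. By induction on $m$, there exists $g\in\C(X)$ such that
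$g(x)=\int_{\RR^{m-1}}f_1(x,y')\,dy'$ for all $x\in\Int(f_1,X)$. Let
$x\in\Int(f,X)$. By Fubini's theorem, $f(x,y',\cdot)$ is integrable for
almost all $y'$, the function $f_1(x,\cdot)$ is integrable, and
\[
\int_{\RR^m}f(x,y)\,dy=\int_{\RR^{m-1}}f_1(x,y')\,dy'=g(x).\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:family}}\label{s:family}

So far we have not needed to know how the coefficients of the expansion
\eqref{eq:series} depend on $x$. Computing them recovers the following
result of \cite{CM12}, from which Theorem \ref{thm:family} follows by
continuity.

\begin{lemma}\label{lem:locus}
If $f\in\C(X\times\RR)$, then $\Int(f,X)$ is the zero set of some
$h\in\C(X)$.
\end{lemma}

\begin{proof}
Use the same bands as in Section \ref{s:main}. On each band $E$, formula
\eqref{eq:prepared} extends $f_A(x,\cdot)$ continuously to $E^*_x$, so
integrability can fail only at an endpoint $0$ or $+\infty$. By Lemma
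\ref{lem:limit}, integrability at such an endpoint means that the
coefficients $\gamma_{\lambda,j}(x)$ with $\lambda\leq0$ in the
corresponding expansion all vanish. The relevant pairs $(\lambda,j)$ lie
in a finite set that does not depend on $x$. It suffices to show that
these coefficients are constructible, since we can then extend them by
zero to $X$ and let $h$ be the sum of their squares.

We treat the endpoint $0$, over the set $\{x\in B:a(x)=0\}$; the endpoint
$+\infty$ is symmetric. On this set,
$\varphi(x,0):=\lim_{t\to0}\varphi(x,t)$ is a subanalytic map into
$\Delta$. Write $V_k=\sum_jV_{k,j}(z)L^j$. In \eqref{eq:series}, summing
first over those $\alpha_i$ for which $\rho_i=0$ gives
\[
\gamma_{\lambda,j}(x)=\sum_k\sum_\beta g_k(x)\,
\frac{c(x)^\beta}{\beta!}\,(\partial^\beta V_{k,j})(\varphi(x,0)),
\]
where $\beta$ runs over the multi-indices supported in $\{i:\rho_i>0\}$
that satisfy $r_k+\rho\cdot\beta=\lambda$. This sum is finite, so
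$\gamma_{\lambda,j}$ is constructible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:family}]
By Lemma \ref{lem:locus}, $\Int(f,X\times Y)$ is the zero set of some
$h\in\C(X\times Y)$. Let $h_1,\ldots,h_l$ be the subanalytic functions
that occur in an expression for $h$. Let $S$ be the set of all
$(x,y)\in X\times Y$ such that every $h_i(x,\cdot):Y\to\RR$ is continuous
at $y$. This is a first-order condition, so $S$ is subanalytic.

Fix $x\in X$, and partition $Y$ into finitely many cells on which all the
$h_i(x,\cdot)$ are continuous. Cells are locally closed, so their
boundaries in $Y$ are nowhere dense in $Y$. The fiber $S_x$ contains the
complement of these boundaries and is therefore dense in $Y$. If
$y\in S_x$, then $h(x,\cdot)$ is continuous at $y$ and vanishes on a
dense subset of $Y$, so $h(x,y)=0$. Thus $S\subset\Int(f,X\times Y)$.
\end{proof}

\begin{thebibliography}{99}

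\bibitem{Arnold}
V.~I. Arnold, \emph{Geometrical methods in the theory of ordinary
differential equations}, Grundlehren Math. Wiss., vol. 250, Springer,
1983.

\bibitem{BT}
J.-P. Brasselet and B.~Teissier, \emph{Formes de Whitney et primitives
relatives de formes diff\'erentielles sous-analytiques}, arXiv:1002.1631.

\bibitem{CCRS}
R.~Cluckers, G.~Comte, J.-P. Rolin, and T.~Servi, \emph{Mellin transforms
of power-constructible functions}, Adv. Math. (2024), arXiv:2304.04538.

\bibitem{CM11}
R.~Cluckers and D.~J. Miller, \emph{Stability under integration of sums
of products of real globally subanalytic functions and their logarithms},
Duke Math. J. \textbf{156} (2011), no.~2, 311--348, arXiv:0911.4373.

\bibitem{CM12}
R.~Cluckers and D.~J. Miller, \emph{Loci of integrability, zero loci, and
stability under integration for constructible functions on Euclidean
space with Lebesgue measure}, Int. Math. Res. Not. (2012), no.~14,
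3182--3191.

\bibitem{CM13}
R.~Cluckers and D.~J. Miller, \emph{Lebesgue classes and preparation of
real constructible functions}, J. Funct. Anal. \textbf{264} (2013),
no.~7, 1599--1642.

\bibitem{CLR}
G.~Comte, J.-M. Lion, and J.-P. Rolin, \emph{Nature log-analytique du
volume des sous-analytiques}, Illinois J. Math. \textbf{44} (2000),
no.~4, 884--888.

\bibitem{DvdD}
J.~Denef and L.~van den Dries, \emph{$p$-adic and real subanalytic sets},
Ann. of Math. (2) \textbf{128} (1988), no.~1, 79--138.

\bibitem{vdD}
L.~van den Dries, \emph{Tame topology and o-minimal structures}, London
Math. Soc. Lecture Note Ser., vol. 248, Cambridge University Press, 1998.

\bibitem{Kaiser}
T.~Kaiser, \emph{The derivative of a constructible function is
constructible}, arXiv:2508.02517.

\bibitem{LR97}
J.-M. Lion and J.-P. Rolin, \emph{Th\'eor\`eme de pr\'eparation pour les
fonctions logarithmico-exponentielles}, Ann. Inst. Fourier \textbf{47}
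(1997), no.~3, 859--884.

\bibitem{LR98}
J.-M. Lion and J.-P. Rolin, \emph{Int\'egration des fonctions
sous-analytiques et volumes des sous-ensembles sous-analytiques}, Ann.
Inst. Fourier \textbf{48} (1998), no.~3, 755--767.

\bibitem{Miller}
D.~J. Miller, \emph{A preparation theorem for Weierstrass systems},
Trans. Amer. Math. Soc. \textbf{358} (2006), no.~10, 4395--4439.

\bibitem{Par}
A.~Parusi\'nski, \emph{Lipschitz stratification of subanalytic sets},
Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{27} (1994), no.~6, 661--696.

\end{thebibliography}

\end{document}
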